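\documentclass[10pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Om}{\Omega}
\newcommand{\Ombar}{\overline{\Omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ue}{u_{\eps}}
\newcommand{\ve}{v_{\eps}}
\newcommand{\uet}{u_{\eps t}}
\newcommand{\vet}{v_{\eps t}}
\newcommand{\une}{u_{0\eps}}
\newcommand{\vne}{v_{0\eps}}
\newcommand{\io}{\int_{\Om}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\norm}[2][]{\|#2\|_{#1}}
\newcommand{\Lom}[1]{L^{#1}(\Om)}
\newcommand{\Wom}[2]{W^{#1,#2}(\Om)}
\newcommand{\att}{(\cdot,t)}
\newcommand{\R}{\mathbb R}
\newcommand{\Ca}{C^{\alpha,\frac\alpha2}}
\newcommand{\Cb}{C^{2+\alpha,1+\frac\alpha2}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\title{A short proof of immediate smoothing for $L^1\times W^{1,2}$ data in the
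two-dimensional logistic Keller--Segel system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Lankeit proved that the Neumann problem for
\[
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+\kappa u-\mu u^2,\\
v_t=\Delta v-v+u
\end{cases}
\]
in a smooth bounded planar domain, with $\chi,\kappa\in\R$ and $\mu>0$, has a global
solution that is classical for $t>0$ whenever the initial data are nonnegative and lie
in $L^1\times W^{1,2}$. We derive this theorem from three elementary estimates, local
solvability for smooth data and linear parabolic theory. The proof needs neither
equiintegrability nor weak compactness in $L^1$, and it shows in addition that the
initial data are attained in the norm of $L^1\times W^{1,2}$.\\
\textbf{Math Subject Classification (MSC2020):} 35B65, 35K51, 35A09, 35Q92, 92C17
\end{abstract}

\section{Introduction}

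In Keller--Segel models \cite{KS,BBTW}, chemotactic attraction can concentrate a
population, while diffusion and competition act against this. One way to compare these
effects is to start from a singular state and ask whether it is smoothed out. We do so for
\begin{subequations}\label{sys}
\begin{align}
u_t&=\Delta u-\chi\nabla\cdot(u\nabla v)+\kappa u-\mu u^2
   &&\text{in }\Om\times(0,\infty),\label{sys:u}\\
v_t&=\Delta v-v+u&&\text{in }\Om\times(0,\infty),\label{sys:v}\\
&\partial_\nu u=\partial_\nu v=0&&\text{on }\partial\Om\times(0,\infty),\label{sys:bc}\\
&u(\cdot,0)=u_0,\quad v(\cdot,0)=v_0&&\text{in }\Om,\label{sys:ic}
\end{align}
\end{subequations}
where $\Om\subset\R^2$ is a bounded domain.

For regular data, global existence in this setting goes back to Osaki, Tsujikawa, Yagi and
Mimura \cite{OTYM}. For merely integrable $u_0$, Winkler constructed global generalized
solutions, also in higher dimensions and under weaker degradation \cite{WinDamp,WinL1}.
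Immediate smoothing of singular data is known for several related problems, among them the
one-dimensional system without sources \cite{Win1D}, parabolic--elliptic systems with
\cite{WinSing} and without \cite{Hei} logistic terms, and a flux-limited system \cite{Koh}.
For \eqref{sys} itself it was established by Lankeit \cite[Theorem~1.1]{Lan} under the
hypothesis
\begin{equation}\label{init}
0\le u_0\in\Lom1,\qquad 0\le v_0\in\Wom12 .
\end{equation}
The solutions in \cite{Lan} belong to
$\big(C^{2,1}(\Ombar\times(0,\infty))\cap C_w([0,\infty);\Lom1)\big)^2$, where $C_w$
refers to continuity in the weak topology. We give a short proof of that theorem, in a
slightly stronger form.

\begin{theorem}\label{thm:main}
Let $\Om\subset\R^2$ be a bounded domain with smooth boundary, $\chi,\kappa\in\R$ and
$\mu>0$. For all $u_0,v_0$ as in \eqref{init}, problem \eqref{sys} has a nonnegative solution
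\[
(u,v)\in\big(C^{2,1}(\Ombar\times(0,\infty))\big)^2\cap
C\big([0,\infty);\Lom1\times\Wom12\big).
\]
\end{theorem}

As in \cite{Lan}, the solution will be a limit of classical solutions, but we leave the
equations unchanged. For $\eps\in(0,1)$ we choose positive functions
$\une,\vne\in C^\infty(\Ombar)$ with
\begin{equation}\label{approx}
\norm[\Lom1]{\une-u_0}+\norm[\Wom12]{\vne-v_0}\le\eps
\end{equation}
(extend to $\R^2$, take positive parts, mollify and add a small constant), and we let
$(\ue,\ve)$ be the local solution starting from them. Two things have to be shown: the
limit does not lose its initial data, and the family is compact for positive times.

The first point is the main difficulty in \cite{Lan}. There, a superlinear function
obtained from de la Vall\'ee Poussin's theorem is adapted to the taxis term by a fixed
point argument in the weak topology of $L^1$. It yields equiintegrability of $\ue$ and of
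a dual norm of $\uet$, and the Dunford--Pettis theorem concludes the argument. We replace
all of this by measuring the $L^1$ distance of $\ue$ from a \emph{fixed} smooth function
$\varphi\ge0$. Diffusion, transport and absorption do not increase $L^1$ distances, so
only the error by which $\varphi$ fails to solve the equation matters. This gives
\begin{equation}\label{idea1}
\norm[\Lom1]{\ue\att-\varphi}\le\norm[\Lom1]{\une-\varphi}+C(\varphi)\sqrt t
\end{equation}
(Lemma~\ref{lem:L1}), and it remains to take $\varphi$ close to $u_0$.

For the second point, \cite{Lan} passes from a space-time $L^4$ bound for $\nabla\ve$ to
an $L^2$ bound for $\ue$ by subdividing the time interval, then to $L^q$ bounds for
$\nabla\ve$, and then by induction to $L^p$ bounds for $\ue$. Here one step suffices. For
each $p\ge2$, the norm $y=\norm[\Lom p]{\ue}$ itself obeys a logistic inequality
$y'\le a(t)y-cy^2$ with integrable $a$, and therefore $y(t)\le C/t$ on bounded time
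intervals (Lemma~\ref{lem:Lp}).

The techniques have earlier sources. Behind \eqref{idea1} stands the classical $L^1$
contraction argument, as in Kato's inequality \cite{Kato} and the work of Brezis and
Strauss \cite{BS}; comparison with a fixed regular element is a standard device for
nonlinear contraction semigroups \cite{CL}. The bounds of Section~\ref{sec:first} are well
known, see \cite{JX,Lan}. Our treatment of the taxis term in Lemma~\ref{lem:Lp} is the one
that Jin and Xiang \cite[Lemma~3.2]{JX} use for $p=2$ and regular data. Superlinear
differential inequalities for $\io u^p$ serve to remove the dependence on initial norms in
\cite{Hei}; see also \cite[Lemma~3.1]{CM} for related $L^p$ bounds.

The only result on chemotaxis systems that we quote is local existence for smooth data
(Lemma~\ref{lem:local}). Apart from textbook inequalities, we also use the $W^{2,1}_p$ and
Schauder estimates for the heat equation, which are stated in Section~\ref{sec:positive}.
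The former take the place of the $L^p$--$L^q$ semigroup estimates and the H\"older
regularity theory employed in \cite{Lan}.

\medskip\noindent
\textbf{Notation.} Constants may depend on $\Om,\chi,\kappa,\mu,u_0,v_0$ and on the
indicated arguments, but never on $\eps$. The numbering of the constants $c_i$ restarts in
each proof. We use the norm $\norm[\Wom12]{w}^2=\io(w^2+|\nabla w|^2)$.

\section{Local existence and basic \textit{a priori} estimates}\label{sec:first}

The following is a special case of \cite[Lemma~3.1]{BBTW}. Strict positivity of $\ue$
follows from $\une>0$ by the maximum principle.

\begin{lemma}\label{lem:local}
For each $\eps\in(0,1)$ there are $T_\eps\in(0,\infty]$ and functions $\ue>0$ and $\ve\ge0$
in $C(\Ombar\times[0,T_\eps))\cap C^{2,1}(\Ombar\times(0,T_\eps))$ which solve
\eqref{sys:u}--\eqref{sys:bc} for $t\in(0,T_\eps)$ and have initial values $\une$ and $\vne$.
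If $T_\eps<\infty$, then
\begin{equation}\label{ext}
\limsup_{t\nearrow T_\eps}\big(\norm[\Lom\infty]{\ue\att}+\norm[\Wom14]{\ve\att}\big)=\infty .
\end{equation}
\end{lemma}

Since $\ve$ solves a linear Neumann heat equation with initial value in $\Wom12$ and a
source that is continuous on $\Ombar\times[0,T_\eps)$, it also belongs to
$C([0,T_\eps);\Wom12)$.

\emph{Until the end of Section~\ref{sec:positive}, we fix $T\in(0,\infty)$, and all
statements refer to all $\eps\in(0,1)$ with $T_\eps\ge T$.} Lemma~\ref{lem:conv} will show
that this excludes no $\eps$.

\begin{lemma}\label{lem:basic}
For all $t\in(0,T)$,
\begin{multline}\label{energy}
\frac4\mu\io\ue\att+\norm[\Wom12]{\ve\att}^2+\int_0^t\io\big(\ue^2+\vet^2+|\Delta\ve|^2\big)\\
\le\frac4\mu\io\une+\norm[\Wom12]{\vne}^2+\frac{2\kappa^2|\Om|}{\mu^2}\,t .
\end{multline}
In particular, the left-hand side is bounded by a constant $C_1(T)$.
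\end{lemma}

\begin{proof}
Because $\kappa s\le\frac{\kappa^2}{2\mu}+\frac\mu2s^2$ for $s\in\R$, integration of
\eqref{sys:u} gives
\[
\ddt\io\ue+\frac\mu2\io\ue^2\le\frac{\kappa^2|\Om|}{2\mu}.
\]
Squaring the identity $\vet+(\ve-\Delta\ve)=\ue$ and integrating by parts, we get
\[
\ddt\norm[\Wom12]{\ve}^2+\io\big(\vet^2+|\Delta\ve|^2+2|\nabla\ve|^2+\ve^2\big)=\io\ue^2 .
\]
We add $\frac4\mu$ times the first relation to the second and integrate in time. The
right-hand side of \eqref{energy} is bounded by \eqref{approx}.
\end{proof}

\section{Behaviour near the initial time}\label{sec:initial}

\begin{lemma}\label{lem:L1}
For each nonnegative $\varphi\in C_c^\infty(\Om)$ there is $C_2(\varphi,T)>0$ such that
\[
\norm[\Lom1]{\ue\att-\varphi}\le\norm[\Lom1]{\une-\varphi}+C_2(\varphi,T)\sqrt t
\qquad\text{for all }t\in(0,T).
\]
\end{lemma}

\begin{proof}
The difference $z:=\ue-\varphi$ satisfies $\partial_\nu z=0$ and
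\[
z_t=\nabla\cdot(\nabla z-\chi z\nabla\ve)-\mu(\ue+\varphi)z+g_\eps,
\]
where
\[
g_\eps:=\Delta\varphi-\chi\nabla\varphi\cdot\nabla\ve-\chi\varphi\Delta\ve+\kappa\ue-\mu\varphi^2 .
\]
By Lemma~\ref{lem:basic}, $g_\eps$ is bounded in $L^2(\Om\times(0,T))$ independently of
$\eps$. Hence $\int_0^t\io|g_\eps|\le C_2(\varphi,T)\sqrt t$ by the Cauchy--Schwarz
inequality.

For $\delta>0$, the function $\Phi(s):=\sqrt{s^2+\delta^2}$ has the properties
\[
|\Phi'(s)|\le1,\qquad s\Phi'(s)\ge0,\qquad\Phi''(s)>0,\qquad
s^2\Phi''(s)=\frac{\delta^2s^2}{(s^2+\delta^2)^{3/2}}\le\delta .
\]
Testing by $\Phi'(z)$ and using Young's inequality, we thus obtain
\begin{align*}
\ddt\io\Phi(z)
&=-\io\Phi''(z)\big(|\nabla z|^2-\chi z\nabla\ve\cdot\nabla z\big)
  -\mu\io(\ue+\varphi)z\Phi'(z)+\io g_\eps\Phi'(z)\\
&\le\frac{\chi^2\delta}4\io|\nabla\ve|^2+\io|g_\eps| .
\end{align*}
We integrate over $(0,t)$ and let $\delta\searrow0$.
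\end{proof}

\section{Regularity for positive times}\label{sec:positive}

\begin{lemma}\label{lem:Lp}
For each $p\in[2,\infty)$ there is $C_3(p,T)>0$ such that
\[
\norm[\Lom p]{\ue\att}\le\frac{C_3(p,T)}t\qquad\text{for all }t\in(0,T).
\]
\end{lemma}

\begin{proof}
Let $w:=\ue^{p/2}$ and $c_1:=\frac{4(p-1)}{p^2}$. We test \eqref{sys:u} by $\ue^{p-1}$ and
integrate by parts twice in the taxis term:
\[
\frac1p\ddt\io\ue^p+c_1\io|\nabla w|^2+\mu\io\ue^{p+1}
=\kappa\io w^2-\chi\frac{p-1}p\io w^2\Delta\ve .
\]
The two-dimensional Gagliardo--Nirenberg inequality
$\norm[\Lom4]{w}^2\le c_2\norm[\Wom12]{w}\norm[\Lom2]{w}$ and Young's inequality bound the
last term by
\[
|\chi|\,\norm[\Lom4]{w}^2\norm[\Lom2]{\Delta\ve}
\le c_1\norm[\Wom12]{w}^2+c_3\norm[\Lom2]{\Delta\ve}^2\norm[\Lom2]{w}^2,
\qquad c_3:=\frac{\chi^2c_2^2}{4c_1}.
\]
Set $y(t):=\norm[\Lom p]{\ue\att}>0$. Then $\io w^2=y^p$, and
$\io\ue^{p+1}\ge|\Om|^{-1/p}y^{p+1}$ by H\"older's inequality. After division by $y^{p-1}$
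we arrive at
\[
y'\le ay-c_4y^2,\qquad a(t):=|\kappa|+c_1+c_3\norm[\Lom2]{\Delta\ve\att}^2,
\qquad c_4:=\mu|\Om|^{-1/p}.
\]
With $A(t):=\int_0^ta\ge0$, this implies
\[
\Big(\frac{e^{A}}y\Big)'=e^A\,\frac{ay-y'}{y^2}\ge c_4,
\qquad\text{and hence}\qquad y(t)\le\frac{e^{A(t)}}{c_4t}.
\]
Finally, $A(t)\le(|\kappa|+c_1)T+c_3C_1(T)$ by Lemma~\ref{lem:basic}.
\end{proof}

The remaining regularity comes from linear theory. Let $p\in(1,\infty)$, fix
$\alpha\in(0,1)$ and write $Q_\tau:=\Om\times(\tau,T)$. As usual, $W^{2,1}_p$ consists of
the functions $Z$ with $Z,\nabla Z,D^2Z,Z_t\in L^p$. If $0<T'\le T$, $Q:=\Om\times(0,T')$,
and $Z\in C^{2,1}(\overline Q)$ solves
\[
Z_t-\Delta Z=F\ \text{ in }Q,\qquad\partial_\nu Z=0\ \text{ on }\partial\Om\times(0,T'),
\qquad Z(\cdot,0)=0,
\]
then
\begin{equation}\label{heat}
\norm[W^{2,1}_p(Q)]{Z}\le C(p,T)\norm[L^p(Q)]{F}
\qquad\text{and}\qquad
\norm[\Cb(Q)]{Z}\le C(\alpha,T)\norm[\Ca(Q)]{F},
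\end{equation}
see \cite[Theorem~2.1]{DHP} and \cite[Theorem~IV.5.3]{LSU}, respectively. (The constants
for $T$ serve for all $T'\le T$, as one sees by extending $F$.) Moreover, by
\cite[Lemma~II.3.3]{LSU}, for $\tau\in(0,T)$ and $z\in W^{2,1}_p(Q_\tau)$,
\begin{equation}\label{emb}
\norm[\Ca(Q_\tau)]{z}+\norm[\Ca(Q_\tau)]{\nabla z}
\le C(p,\alpha,\tau,T)\norm[W^{2,1}_p(Q_\tau)]{z}
\qquad\text{if }p>\frac4{1-\alpha}.
\end{equation}
We need the usual time-local form of \eqref{heat}. A family of functions will be called
\emph{locally bounded} in $L^p$, $W^{2,1}_p$, etc., if for every $\tau\in(0,T)$ its norms
on $Q_\tau$ are bounded independently of $\eps$.

\begin{lemma}\label{lem:linear}
Let $z_\eps\in C^{2,1}(\Ombar\times(0,T))$ satisfy
$z_{\eps t}=\Delta z_\eps+b_\eps\cdot\nabla z_\eps+f_\eps$ and $\partial_\nu z_\eps=0$.
\begin{itemize}
\item[(i)] If $z_\eps$ and $f_\eps$ are locally bounded in $L^p$ and $b_\eps$ is locally
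bounded in $L^\infty$, then $z_\eps$ is locally bounded in $W^{2,1}_p$.
\item[(ii)] If $z_\eps$ and $f_\eps$ are locally bounded in $\Ca$ and $b_\eps=0$, then
$z_\eps$ is locally bounded in $\Cb$.
\end{itemize}
\end{lemma}

\begin{proof}
Given $\tau\in(0,T)$, take a smooth $\zeta=\zeta(t)$ with $\zeta=0$ for $t\le\frac\tau2$
and $\zeta=1$ for $t\ge\tau$. For $T'\in(\tau,T)$, apply \eqref{heat} to
\[
Z:=\zeta z_\eps,\qquad F:=b_\eps\cdot\nabla Z+\zeta f_\eps+\zeta'z_\eps .
\]
In case (i), the drift term is absorbed on the left by means of the interpolation inequality
$\norm[L^p(Q)]{\nabla Z}\le\eta\norm[L^p(Q)]{D^2Z}+C(p,\eta)\norm[L^p(Q)]{Z}$ with small
$\eta>0$. Then let $T'\nearrow T$.
\end{proof}

\begin{lemma}\label{lem:C2}
Both $\ue$ and $\ve$ are locally bounded in $\Cb$.
\end{lemma}

\begin{proof}
All bounds in this proof are local in the above sense, and they hold for every
$p\in[2,\infty)$. By Lemma~\ref{lem:Lp}, $\ue$ is bounded in $L^p$. So is $\ve$, by
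Lemma~\ref{lem:basic} and the embedding $\Wom12\hookrightarrow\Lom p$.
Lemma~\ref{lem:linear}(i) with $b_\eps=0$ and $f_\eps=\ue-\ve$ bounds $\ve$ in $W^{2,1}_p$.
In particular, $\Delta\ve$ is bounded in $L^p$ and, by \eqref{emb}, $\nabla\ve$ is bounded
in $L^\infty$. In
\begin{equation}\label{nondiv}
\uet-\Delta\ue=-\chi\nabla\ve\cdot\nabla\ue+(\kappa-\mu\ue-\chi\Delta\ve)\ue ,
\end{equation}
the last term is a product of two functions bounded in $L^{2p}$. Therefore
Lemma~\ref{lem:linear}(i) with $b_\eps=-\chi\nabla\ve$ bounds $\ue$ in $W^{2,1}_p$, too.

By \eqref{emb}, the functions $\ue,\ve,\nabla\ue,\nabla\ve$ are now bounded in $\Ca$, and
Lemma~\ref{lem:linear}(ii) bounds $\ve$ in $\Cb$. Consequently, the whole right-hand side
of \eqref{nondiv} is bounded in $\Ca$, and Lemma~\ref{lem:linear}(ii) applies to $\ue$ as
well.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: The limit and its initial values}

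\begin{lemma}\label{lem:conv}
We have $T_\eps=\infty$ for all $\eps\in(0,1)$. Along some sequence $\eps_j\searrow0$, the
pairs $(\ue,\ve)$ converge in $\big(C^{2,1}(\Ombar\times[\tau,T])\big)^2$, for all
$0<\tau<T<\infty$, to a nonnegative solution
$(u,v)\in\big(C^{2,1}(\Ombar\times(0,\infty))\big)^2$ of \eqref{sys:u}--\eqref{sys:bc}.
\end{lemma}

\begin{proof}
If some $T_\eps$ were finite, Lemma~\ref{lem:C2} with $T=T_\eps$ would contradict
\eqref{ext}. Thus Lemma~\ref{lem:C2} applies to the entire family for every $T>0$. The
Arzel\`a--Ascoli theorem and a diagonal argument provide the sequence, and convergence in
$C^{2,1}$ preserves nonnegativity and \eqref{sys:u}--\eqref{sys:bc}.
\end{proof}

\begin{lemma}\label{lem:trace}
As $t\searrow0$, we have $u\att\to u_0$ in $\Lom1$ and $v\att\to v_0$ in $\Wom12$.
\end{lemma}

\begin{proof}
Let $t\in(0,1)$ and $0\le\varphi\in C_c^\infty(\Om)$. Taking $\eps=\eps_j\searrow0$ in
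Lemma~\ref{lem:L1} and using \eqref{approx} and the triangle inequality, we find
\[
\norm[\Lom1]{u\att-u_0}\le2\norm[\Lom1]{u_0-\varphi}+C_2(\varphi,1)\sqrt t .
\]
The first claim follows if we let $t\searrow0$ and then $\varphi\to u_0$ in $\Lom1$.

By Lemma~\ref{lem:basic},
$\norm[\Lom2]{\ve\att-\vne}\le\int_0^t\norm[\Lom2]{\vet}\le\sqrt{C_1(1)\,t}$. This estimate
passes to the limit, so $v\att\to v_0$ in $\Lom2$. Furthermore, \eqref{energy} yields
\[
\norm[\Wom12]{v\att}^2\le\norm[\Wom12]{v_0}^2+\frac4\mu\io\big(u_0-u\att\big)
+\frac{2\kappa^2|\Om|}{\mu^2}\,t,
\]
and the last two terms vanish as $t\searrow0$. Hence $v\att\rightharpoonup v_0$ in
$\Wom12$ and $\limsup_{t\searrow0}\norm[\Wom12]{v\att}\le\norm[\Wom12]{v_0}$. In a Hilbert
space, this implies convergence in norm.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We extend the solution from Lemma~\ref{lem:conv} by $(u,v)(\cdot,0):=(u_0,v_0)$. As a map
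into $\Lom1\times\Wom12$, it is continuous on $(0,\infty)$ by its $C^{2,1}$ regularity and
at $t=0$ by Lemma~\ref{lem:trace}.
\end{proof}

\end{document}
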